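\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tp}{\mathbb{T}^1_{2\pi}}

\begin{document}

\title[Convergence to equilibrium in the periodic Lorentz gas]{A short proof of the convergence to equilibrium for the kinetic equation of the two-dimensional periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of the kinetic equation that describes the two-dimensional periodic Lorentz gas in the Boltzmann--Grad limit. Pieroni proved that on the torus its solutions converge to equilibrium in $L^p$, with an estimate of order $1/t$ when $p=2$ or when the datum does not depend on the position. We give a short proof of these results, and of the related ones on Fourier coefficients and on the whole plane. The proof yields the quantitative estimate for every $p\in[1,+\infty]$, under weaker hypotheses. It rests on one sup-norm bound for the flux of colliding particles, which follows from a Doeblin lower bound in space and time. Time reversal turns the same bound into the $L^1$ estimate, and the other exponents follow by truncation.
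\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the model introduced by Lorentz \cite{Lorentz}, a point particle travels at unit speed among fixed spherical obstacles and is reflected specularly when it meets one. In the Boltzmann--Grad limit the obstacles shrink while the mean free path stays of order one. For Poisson distributed obstacles the limiting density solves the linear Boltzmann equation, as shown by Gallavotti \cite{Gallavotti} and, in stronger forms, by Spohn \cite{Spohn} and Boldrighini--Bunimovich--Sinai \cite{BBS}.

\subsection{The periodic Lorentz gas.}
When the obstacles sit on a lattice, long free flights are much more frequent \cite{BGW}, and no linear Boltzmann equation can describe the limit \cite{Golse}. The correct equation was proposed by Caglioti--Golse \cite{CG08} and derived by Marklof--Str\"ombergsson \cite{MS11}. Besides the position $x$ and the velocity $v(\theta)=(\cos\theta,\sin\theta)$, it involves the time $s\ge0$ left before the next collision and the impact parameter $h\in[-1,1]$ of that collision.

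\subsubsection{The transition kernel.}
In the plane, the joint density of $(s,h)$ just after a collision with impact parameter $h'$ is known explicitly \cite{BU,CG08,CG10,MS08}.

\begin{definition}\label{def:Q}
For $s\ge0$ and $|h'|\le h\le1$ let
\[
Q(s,h|h'):=\frac6{\pi^2}\begin{cases}1,& s\le\frac1{1+h},\\[2pt] \dfrac{1/s-(1+h')}{h-h'},&\frac1{1+h}<s\le\frac1{1+h'},\\[6pt] 0,&s>\frac1{1+h'}.\end{cases}
\]
The other values are fixed by $Q(s,h|h')=Q(s,h'|h)=Q(s,-h|-h')$. We also set
\[
E(s,h):=\int_s^\infty ds'\int_{-1}^1dh'\,Q(s',h|h').
\]
\end{definition}

The only facts that we take from the literature are the two normalizations
\begin{equation}\label{eq:norm}
E(0,h)=1,\qquad \int_0^\infty ds\int_{-1}^1dh\,E(s,h)=1;
\end{equation}
see \cite[Theorem 3.1]{CG10}, where $Q(s,h|h')$ is written $2P(2s,h|h')$.

\subsubsection{The kinetic equation.}
Let $\X$ be $\T^2=\R^2/\Z^2$ or $\R^2$, let $\Tp=\R/2\pi\Z$, and let
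\[
\Omega_\X:=\X\times\Tp\times[0,+\infty)\times[-1,1].
\]
The density $\mu_t(x,\theta,s,h)$ on $\Omega_\X$ evolves according to
\begin{equation}\label{eq:kin}
(\partial_t+v(\theta)\cdot\nabla_x-\partial_s)\mu_t=\int_{-1}^1dh'\,Q(s,h|h')\,\mu_t(x,\theta+\pi-2\arcsin h',0,h').
\end{equation}

\begin{definition}
A \emph{mild solution} of \eqref{eq:kin} with datum $\mu_0\in L^1(\Omega_\X)$ is a family $(\mu_t)_{t\ge0}$ whose \emph{collision flux} $\rho(t,x,\theta,h):=\mu_t(x,\theta,0,h)$ is integrable over bounded time intervals, and which satisfies
\begin{multline}\label{eq:mild}
\mu_t(x,\theta,s,h)=\mu_0(x-tv(\theta),\theta,s+t,h)\\
+\int_0^tdt'\int_{-1}^1dh'\,Q(s+t-t',h|h')\,\rho(t',x-(t-t')v(\theta),\theta+\pi-2\arcsin h',h').
\end{multline}
\end{definition}

The multiples of $E$ are stationary solutions. The data produced by the Boltzmann--Grad limit have the form $\mu_0=\mu_{in}(x,\theta)E(s,h)$.

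\subsubsection{Further literature.}
For bounded $\mu_{in}\ge0$ on the torus, Caglioti--Golse \cite{CG10} obtained weak-$*$ convergence to equilibrium from an H theorem, and they excluded exponential rates. Strong convergence and the first rates are due to Pieroni \cite{Pieroni}. Her paper is the closest to ours, and we know of no other proof of its results. On the whole plane the limiting particle is superdiffusive, by a theorem of Marklof--T\'oth \cite{MT}.

\subsection{Main results.}
We write $\langle f\rangle$ for the integral of $f$ and $\|f\|_p$ for its $L^p$ norm, both over the whole domain of $f$. Functions may be complex valued. For $f=f(x,\theta,s,h)$ or $f=f(\theta,s,h)$ we set
\[
D_p(t,f):=\frac{\|f\|_1+\|f\|_p}{1+t}+\|f\one_{s>t/2}\|_1+\|f\one_{s>t/2}\|_p .
\]
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. In particular they depend on none of $p$, $k$, $t$, $\mu_0$.

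\begin{theorem}\label{thm:torus}
Let $p\in[1,+\infty]$ and $\mu_0\in L^1\cap L^p(\Omega_{\T^2})$. Then for all $t\ge0$ the mild solution satisfies
\begin{equation}\label{eq:main}
\Big\|\mu_t-\frac{\langle\mu_0\rangle}{2\pi}E\Big\|_p\le C\,D_p(t,\mu_0).
\end{equation}
As $t\to+\infty$, $\mu_t$ tends to $\frac{\langle\mu_0\rangle}{2\pi}E$ in $L^p$ if $p<\infty$, and weakly-$*$ in $L^\infty$ if $p=\infty$. If $\mu_0=\mu_{in}E$ with $\mu_{in}\in L^p(\T^2\times\Tp)$, then
\begin{equation}\label{eq:mainin}
\Big\|\mu_t-\frac{\langle\mu_{in}\rangle}{2\pi}E\Big\|_p\le\frac{C}{1+t}\|\mu_{in}\|_p .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Pieroni}, which is the case of data independent of $x$. It also contains \cite[Theorem 1.3]{Pieroni}. There, the hypothesis $\mu_0\in L^1$ is replaced by the stronger condition $\int\|\mu_0(\cdot,\theta,s,h)\|_{L^p(\T^2)}\,d\theta\,ds\,dh<\infty$, the rate is given for $p=2$ only, and the bound involves this larger norm and the larger region $s\ge t/4$. For $p=\infty$, estimate \eqref{eq:mainin} turns the weak-$*$ convergence of \cite{CG10} into uniform convergence.

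The next two statements give Theorems 1.2 and 1.4 of \cite{Pieroni}. Let
\[
\mu_t^k(\theta,s,h):=\int_\X dx\,e^{2\pi ik\cdot x}\mu_t(x,\theta,s,h),
\]
and define $\mu_{in}^k(\theta)$ in the same way.

\begin{theorem}\label{thm:fourier}
\emph{(i)} If $p\in[1,+\infty]$, $\mu_0\in L^1\cap L^p(\Omega_{\T^2})$ and $k\in\Z^2\setminus\{0\}$, then
\[
\|\mu_t^k\|_p\le C\,D_p(t,\mu_0^k).
\]
\emph{(ii)} If $\mu_0\in L^1(\Omega_{\R^2})$ and $k\in\R^2\setminus\{0\}$, then
\[
\|\mu_t^k\|_1\le\frac{C}{\min\{1,|k|^6\}}\,D_1(t,\mu_0^k).
\]
When $\mu_0=\mu_{in}E$, one can replace $D_p(t,\mu_0^k)$ by $\|\mu_{in}^k\|_p/(1+t)$ in both estimates.
\end{theorem}

\begin{theorem}\label{thm:plane}
If $\mu_0\in L^1(\Omega_{\R^2})$ and $\eta$ is a Schwartz function on $\R^2$, then
\[
\lim_{t\to+\infty}\Big\|\int_{\R^2}dx\,\eta(x)\mu_t(x,\cdot,\cdot,\cdot)\Big\|_1=0 .
\]
\end{theorem}

\subsubsection{The method and its sources.}
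Both \cite{Pieroni} and this paper start from the renewal equation solved by $\rho$. In \cite{Pieroni} a resolvent kernel is built for each Fourier mode and bounded pointwise, which requires a study of the iterates of $Q$ and of their singularities. The terms of the resulting expansion are then estimated one by one in $L^p$. Finally the modes are recombined, with the help of a separate a priori $L^p$ bound.

Two observations make these steps unnecessary. First, an iterate of the collision operator is bounded below in all the variables at once, position and time included (Lemma \ref{lem:doeblin}). So on the torus no Fourier decomposition is needed. Second, the collision operator is symmetric under time reversal (Lemma \ref{lem:rev}). So the $L^1$ estimate is itself a sup-norm estimate for the same renewal equation. We therefore solve that equation only with bounded sources, and we never need its resolvent kernel.

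We keep an important idea from \cite[Lemmas 4.2--4.4]{Pieroni}: subtract a small multiple of the conserved mass from an iterated kernel to make it a contraction, then estimate a weighted supremum. A contraction by $1-c\min\{1,|k|^2\}$ for the mode $k$ also appears in that paper. Lower bounds of Doeblin type are a standard tool; see \cite{CCEY} for linear kinetic equations and \cite{Gabriel} for the scalar renewal equation and its dual. The truncation argument that gives the intermediate exponents is a variant of a classical one, found for instance in \cite{BS}. No result of these papers is used in our proofs.

\subsubsection{Outline of the paper.}
Section \ref{sec:K} establishes three properties of the collision operator. In Section \ref{sec:ex} we construct the solution and derive a duality formula. Section \ref{sec:flux} contains the estimate for the flux, and Section \ref{sec:proofs} deduces the three theorems from it.

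\subsection{Notations and definitions.}
We put $Z:=\X\times\Tp\times[-1,1]$ and $z=(x,\theta,h)$, and we identify functions on $\T^2$ with periodic functions on $\R^2$. All functions are Borel, and bounded functions are represented so that their bounds hold everywhere.

A function $u(t,z)$ on $\R\times Z$ is \emph{causal} if it vanishes for $t<0$. Examples are $H:=\one_{t\ge0}$ and $E(t,z):=E(t,h)$, extended by zero to $t<0$. For $q=1,\infty$, let $\mathcal L^q$ be the space of causal functions that belong to $L^q([0,t]\times Z)$ for every $t$. Our weights are
\[
w(t):=\frac1{1+t_+},\qquad w_r(t):=w(t-r)\quad(0\le r<\infty),\qquad w_\infty:=1 .
\]
They are nonincreasing in $t$, and for $T\ge0$ they satisfy
\begin{equation}\label{eq:w}
w\le w_r,\qquad w_r(t-T)\le(1+T)w_r(t),\qquad w(t-s)\le2w(t)+\one_{s>t/2}.
\end{equation}

\begin{definition}
The \emph{collision operator} is
\[
Ku(t,x,\theta,h):=\int_0^\infty d\tau\int_{-1}^1dh'\,Q(\tau,h|h')\,u(t-\tau,x-\tau v(\theta),\theta+\pi-2\arcsin h',h').
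\]
More generally, a \emph{delay operator} has the form $Pu(t,z)=\int u(t-\tau,z')\,\nu_z(d\tau,dz')$, where $\nu_z$ is a finite positive kernel on $[0,+\infty)\times Z$. We call $P$ \emph{admissible} if $Pw\le Aw$ for some constant $A$.
\end{definition}

In that case $Pw_r\le Aw_r$ for all $r\in[0,+\infty]$. Sums and products of admissible operators are admissible.

\section{Properties of the collision operator.}\label{sec:K}

\subsection{Decay of $E$.}
By Definition \ref{def:Q} and \eqref{eq:norm}, we have $0\le Q\le1$ and $0\le E\le1$, and $Q=6/\pi^2>1/2$ for $s\le1/2$. Moreover $K1=1$ and $KH=H-E$.

\begin{lemma}\label{lem:E}
For $s>0$, both $E(s,h)$ and $\int_s^\infty ds'\int_{-1}^1dh\,E(s',h)$ are at most $\min\{1,2/s\}\le3w(s)$. The operator $K$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:norm} we may assume $s\ge2$. If $|h'|\le h$ and $Q(s,h|h')\ne0$, then $1+h'\le1/s$. Hence $h\ge|h'|\ge1-1/s$ and $h-h'\ge1$. It follows that
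\[
Q(s,h|h')\le s^{-1}\,\one_{1-|h|\le1/s}\,\one_{1-|h'|\le1/s},
\]
and by symmetry this holds for all $h,h'$. Thus $\int Q\,dh'\le2s^{-2}$ and $\iint Q\,dh\,dh'\le4s^{-3}$. Integration in $s$ gives the two bounds.

By the last inequality in \eqref{eq:w}, a delay operator with $P1\le1$ satisfies
\begin{equation}\label{eq:tail}
Pw(t,z)\le2w(t)+\nu_z(\tau>t/2).
\end{equation}
For $P=K$ and $t\ge0$ the last term is $E(t/2,h)\le6w(t)$. For $t<0$ we have $Kw=1=w$.
\end{proof}

\subsection{Time reversal.}
Running a collision backwards corresponds to the measure preserving involution $\iota(x,\theta,h):=(x,\theta+2\arcsin h,-h)$ of $Z$. For $t\in\R$ we define the symmetric bilinear form
\[
[f,u]_t:=\int_\R dt'\int_Zdz\,f(t-t',\iota z)\,u(t',z).
\]

\begin{lemma}\label{lem:rev}
We have $[f,Ku]_t=[Kf,u]_t$ if $f,u\ge0$, and hence whenever one side is finite with $|f|,|u|$ in place of $f,u$.
\end{lemma}

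\begin{proof}
The left side is the integral over $(\tau,t',x,\theta,h,h')$ of
\[
Q(\tau,h|h')\,f(t-t',x,\theta+2\arcsin h,-h)\,u(t'-\tau,x-\tau v(\theta),\theta+\pi-2\arcsin h',h').
\]
For fixed $\tau$, the substitution
\[
(t',x,\theta,h,h')\mapsto(t-t'+\tau,\ x-\tau v(\theta),\ \theta+\pi,\ -h',\ -h)
\]
preserves the measure and the value of $Q$, and it exchanges the arguments of $f$ and $u$. So $[f,Ku]_t=[u,Kf]_t=[Kf,u]_t$.
\end{proof}

\subsection{A lower bound in space and time.}
Let $\bar u(t,x):=\int_{\Tp}d\theta\int_{-1}^1dh\,u(t,x,\theta,h)$.

\begin{lemma}\label{lem:doeblin}
There are $N\in\mathbb N$, $T>0$ and $\kappa\in(0,1)$ such that every $u\ge0$ satisfies
\[
K^Nu(t,x,\theta,h)\ge\kappa\int_T^{T+8}d\tau\int_{[0,1]^2}dy\,\bar u(t-\tau,x-y).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} five collisions. Put $\theta_0=\theta$ and $\theta_j=\theta_{j-1}+\pi-2\arcsin h_j$, and let
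\[
\Lambda:=\sum_{j=1}^5\tau_j\,(1,v(\theta_{j-1}))\in\R^3 .
\]
Since $Q\ge1/2$ for flight times up to $1/2$,
\[
K^5u(t,x,\theta,h)\ge2^{-5}\int_{[-1,1]^5}dh_1\cdots dh_5\int_{[0,1/2]^5}d\tau_1\cdots d\tau_5\;u\big((t,x)-\Lambda,\theta_5,h_5\big).
\]
We use the first three flights to spread $(t,x)$. The map $(\tau_1,\tau_2,\tau_3)\mapsto\Lambda$ is affine. Its linear part depends only on $\theta,h_1,h_2$ and has determinant at most $2^{3/2}<3$ in absolute value. Its constant part has length at most $\sqrt2(\tau_4+\tau_5)$.

For $h_1=h_2=1/2$ the vectors $v(\theta_0),v(\theta_1),v(\theta_2)$ are the vertices of an equilateral triangle. The linear part is then invertible, and it sends the center of the cube $[0,1/2]^3$ to $(3/4,0,0)$. By continuity of the inverse there is $\varepsilon\in(0,1/2)$ with the following property. Whenever
\[
|h_1-\tfrac12|,\ |h_2-\tfrac12|,\ \tau_4,\ \tau_5\le\varepsilon,
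\]
the affine map is invertible and the image of the cube contains the open ball $B$ with center $(3/4,0,0)$ and radius $\varepsilon$. The same $\varepsilon$ works for all $\theta$, because $B$ is invariant under rotations of the space variable. For such parameters the integral over $(\tau_1,\tau_2,\tau_3)$ is at least
\[
\frac13\int_Bd\xi\,u\big((t,x)-\xi,\theta_5,h_5\big).
\]

We use $h_3,h_4,h_5$ to spread the remaining variables. The image of $dh$ under $h\mapsto\pi-2\arcsin h$ has density $q(\phi)=\frac12|\sin(\phi/2)|$ on $\Tp$. So the image of $dh_3\,dh_4$ under $\theta_4-\theta_2$ has density $q*q$. This function is continuous and strictly positive on $\Tp$, hence at least $c$. Also, $(\theta_4,h_5)\mapsto(\theta_5,h_5)$ preserves Lebesgue measure. Integrating over the remaining parameters, we obtain
\[
K^5u\ge c\,\one_B*\bar u,
\]
where the convolution is in $(t,x)\in\R^3$.

\textbf{Step 2:} iteration. By induction, $K^{5n}u\ge c^n\,\one_B^{*n}*\bar u$. For $n\ge2$ the function $\one_B^{*n}$ is continuous, and it is positive on the open ball with center $(3n/4,0,0)$ and radius $n\varepsilon$. Fix $n$ so large that this ball contains the compact set $[T,T+8]\times[0,1]^2$, where $T=3n/4$, and take $N=5n$.
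\end{proof}

\section{Existence, uniqueness and duality.}\label{sec:ex}

\subsection{The renewal equation.}
Since $Q\le1$, induction gives $K^nH(t,z)\le(2t)^n/n!$ for $t\ge0$. So for $a\in\mathcal L^q$ we have
\[
\|K^na\|_{L^q([0,t]\times Z)}\le\frac{(2t)^n}{n!}\|a\|_{L^q([0,t]\times Z)}.
\]
This is immediate for $q=\infty$, and for $q=1$ it follows from $[H,K^n|a|]_t=[K^nH,|a|]_t$. Therefore $U:=\sum_{n\ge0}K^n$ is a positive operator on both spaces, and $Ua$ is the only solution in $\mathcal L^q$ of $u=a+Ku$. From $KH=H-E$ and Lemma \ref{lem:rev} we get
\begin{equation}\label{eq:U}
UE=H,\qquad[f,Ua]_t=[Uf,a]_t\quad(f\in\mathcal L^\infty,\ a\in\mathcal L^1).
\end{equation}
The choice $f=E$ expresses the conservation of mass:
\begin{equation}\label{eq:mass}
[E,Ua]_t=\int_{-\infty}^tdt'\int_Zdz\,a(t',z).
\end{equation}

It is convenient to label a particle by the time and place of its next collision. For $f$ on $\Omega_\X$ and $t\ge0$, define $I_tf$ on $\R\times Z$ by
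\[
I_tf(t+s,x+sv(\theta),\theta,h):=f(x,\theta,s,h)\quad(s\ge0),
\]
and let $I_tf=0$ at times before $t$. The map $I_t$ preserves products, integrals and $L^p$ norms. With $a:=I_0\mu_0$, equation \eqref{eq:mild} at $s=0$ reads $\rho=a+K\rho$. Hence the mild solution exists, is unique, and is given by
\begin{equation}\label{eq:rep}
\rho=Ua,\qquad I_t\mu_t=\one_{[t,\infty)}\big(a+K(\one_{[0,t]}\rho)\big),
\end{equation}
where the indicator functions refer to the time variable. On the torus, $E$ is the stationary solution with flux $H$.

\subsection{A duality formula.}

\begin{lemma}\label{lem:dual}
Let $t\ge0$, and let $\gamma$ be a function on $\Omega_\X$ with $|\gamma|\le1$. Set $g:=I_t\gamma$, $\check g(t',z):=g(t-t',\iota z)$, $b:=H\cdot K\check g$, and
\[
\psi(t',z):=\begin{cases}(Ub)(t-t',\iota z),&t'\le t,\\ g(t',z),&t'>t.\end{cases}
\]
Then $|b|\le E$, $|\psi|\le1$, and $\langle\gamma\mu_t\rangle=\langle\psi\,I_0\mu_0\rangle$ for every $\mu_0\in L^1(\Omega_\X)$. In particular $\|\mu_t\|_1\le\|\mu_0\|_1$.
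\end{lemma}

\begin{proof}
We have $|\check g|\le\one_{(-\infty,0]}$, so $|b|\le H\cdot K\one_{(-\infty,0]}=E$ and $|Ub|\le UE=H$. By \eqref{eq:rep}, Lemma \ref{lem:rev} and \eqref{eq:U},
\[
\langle\gamma\mu_t\rangle-\langle ga\rangle=[\check g,K(\one_{[0,t]}\rho)]_t=[K\check g,\one_{[0,t]}\rho]_t=[b,Ua]_t=[Ub,a]_t .
\]
The integrals converge absolutely because $g$ is bounded and $\one_{[0,t]}\rho$ is integrable.
\end{proof}

\section{The long time evolution of the collision flux.}\label{sec:flux}
We call $b$ a \emph{plane wave} of frequency $k\in\R^2$ if it equals $e^{2\pi ik\cdot x}$ times a function independent of $x$. The operators $K$ and $U$ preserve this property. All three theorems will follow from the next estimate.

\begin{proposition}\label{prop:flux}
Let $b\in\mathcal L^\infty$.

\emph{(i)} Let $\X=\T^2$ and $r\in[0,+\infty]$. Suppose that $|b|\le w_r$ and that $\int_t^\infty\!\int_Z|b|\le w_r(t)$ for all $t\ge0$. Then
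\[
\Big|Ub-\frac{\langle b\rangle}{2\pi}H\Big|\le Cw_r,
\]
with $C$ independent of $r$.

\emph{(ii)} Let $\X=\R^2$. If $b$ is a plane wave of frequency $k\ne0$ and $|b|\le w$, then
\[
|Ub|\le\frac{C}{\min\{1,|k|^6\}}\,w .
\]
\end{proposition}

\subsection{A comparison lemma.}
We first treat delay operators that lose mass.

\begin{lemma}\label{lem:comp}
Let $P$ be a delay operator with $P1\le1-\delta$ and $Pw\le Aw$, where $0<\delta\le1\le A$. If $r\in[0,+\infty]$ and $u\in\mathcal L^\infty$ satisfies $|u|\le w_r+P|u|$, then $|u|\le32A\delta^{-3}w_r$.
\end{lemma}

\begin{proof}
Let $\lambda:=8A/\delta^2$ and $W(t):=1/(\lambda+(t-r)_+)$, so that $W\le w_r\le\lambda W$. We show that $P$ contracts $W$.

For $\sigma>0$ we have $\nu_z(\tau\ge\sigma)\le Pw(\sigma,z)\le A/\sigma$. Take $\sigma=\delta/(2W(t))$. If $\tau<\sigma$, then $W(t-\tau)\le W(t)/(1-\delta/2)$, because $1/W$ is $1$-Lipschitz. If $\tau\ge\sigma$, we use $W\le1/\lambda$. Therefore
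\[
PW\le\Big(\frac{1-\delta}{1-\delta/2}+\frac{2A}{\lambda\delta}\Big)W\le\Big(1-\frac\delta4\Big)W .
\]
For any $t_1$, the supremum $m$ of $|u|/W$ over times $t\le t_1$ is finite. The hypothesis gives $m\le\lambda+(1-\delta/4)m$, that is, $m\le4\lambda/\delta=32A\delta^{-3}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flux}.}
\begin{proof}
Take $N,T,\kappa$ from Lemma \ref{lem:doeblin}, and define the delay operator
\[
Mu(t,z):=\frac1{2\pi}\int_0^\infty\!d\tau\int_{[0,1]^2}\!dy\int_{\Tp}\!d\theta'\int_{-1}^1\!dh'\,E(\tau,h')\,u(t-T-\tau,x-y,\theta',h').
\]
We have $M1=1$, and $M$ is admissible by \eqref{eq:tail}, Lemma \ref{lem:E} and \eqref{eq:w}. Write $M=M_0+M_1$, where $M_0$ is the part $\tau\le8$ of the integral. By Lemma \ref{lem:E}, the constant $\beta:=M_01$ is at least $3/4$. Since $E\le1$, Lemma \ref{lem:doeblin} shows that $K^N-\kappa M_0$ is a delay operator.

(i) Subtract $\frac{\langle b\rangle}{2\pi}E$ from $b$. By \eqref{eq:U} and Lemma \ref{lem:E}, this reduces the claim to the case $\langle b\rangle=0$, at the cost of a constant factor in the hypotheses. Let $u:=Ub$. As $u$ is periodic, \eqref{eq:mass} gives
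\[
2\pi Mu(t,z)=[E,u]_{t-T}=\int_{-\infty}^{t-T}\!\int_Zb=-\int_{t-T}^\infty\int_Zb ,
\]
so $|Mu|\le Cw_r$ by \eqref{eq:w}. Iterating $u=b+Ku$, we find
\[
u=\sum_{j<N}K^jb+\kappa Mu+(K^N-\kappa M_0)u-\kappa M_1u .
\]
Since $K$ is admissible, it follows that
\[
|u|\le Cw_r+P|u|,\qquad P:=(K^N-\kappa M_0)+\kappa M_1 .
\]
The operator $P\le K^N+M$ is admissible, and $P1=1-\kappa\beta+\kappa(1-\beta)\le1-\kappa/2$. Lemma \ref{lem:comp} now gives $|u|\le Cw_r$.

(ii) Here $u:=Ub$ is a plane wave. Performing the integral over $y$ we get $|M_0u|\le\chi M_0|u|$, where
\[
\chi:=\Big|\int_{[0,1]^2}dy\,e^{-2\pi ik\cdot y}\Big|=\prod_{j=1}^2\Big|\frac{\sin\pi k_j}{\pi k_j}\Big|\le1-c\min\{1,|k|^2\}.
\]
From $u=\sum_{j<N}K^jb+(K^N-\kappa M_0)u+\kappa M_0u$ we obtain
\[
|u|\le Cw+P|u|,\qquad P:=K^N-\kappa(1-\chi)M_0 .
\]
Now $Pw\le K^Nw\le Cw$ and $P1=1-\kappa\beta(1-\chi)$. So Lemma \ref{lem:comp} applies with $\delta=c\min\{1,|k|^2\}$.
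\end{proof}

\section{The long time evolution of the density.}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:torus}.}
\begin{proof}
Let $m:=\langle\mu_0\rangle/2\pi$ and $S_t\mu_0:=\mu_t-mE$. This is the mild solution with datum $\mu_0-mE$, and its flux is $\rho-mH$. We claim that, for every $r\in[0,+\infty]$,
\begin{equation}\label{eq:claim}
\|S_t\mu_0\|_p\le Cw_r(t)\big(\|\mu_0\|_1+\|\mu_0\|_p\big)\qquad\text{if $\mu_0=0$ for $s>r$.}
\end{equation}

\textbf{Step 1:} $p=\infty$. Normalize $\|\mu_0\|_1+\|\mu_0\|_\infty=1$. Then $a=I_0\mu_0$ satisfies the hypotheses of Proposition \ref{prop:flux}(i), so $|\rho-mH|\le Cw_r$. By \eqref{eq:rep} and Lemma \ref{lem:E},
\[
|I_tS_t\mu_0|\le\one_{[t,\infty)}\big(|a|+|m|E+CKw_r\big)\le C\one_{[t,\infty)}w_r\le Cw_r(t).
\]

\textbf{Step 2:} $p=1$. Let $|\gamma|\le1$, and take $b$ and $\psi$ from Lemma \ref{lem:dual}. Since $|b|\le E$, Proposition \ref{prop:flux}(i) applies with $r=0$ to a fixed multiple of $b$. With $m_\gamma:=\langle b\rangle/2\pi$ it gives
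\[
|\psi(t',z)-m_\gamma|\le Cw(t-t')
\]
for $t'\le t$. The same bound holds for $t'>t$, where $w(t-t')=1$, because $|\psi|\le1$ and $|m_\gamma|\le1$. The datum $\mu_0-mE$ has integral zero, so
\[
|\langle\gamma S_t\mu_0\rangle|=\big|\langle(\psi-m_\gamma)I_0(\mu_0-mE)\rangle\big|\le C\int_{\Omega_{\T^2}}w(t-s)\big(|\mu_0|+|m|E\big).
\]
On the support of $\mu_0$ we have $w(t-s)\le w_r(t)$. Also $\int w(t-s)E\le Cw(t)$, by \eqref{eq:w} and Lemma \ref{lem:E}. Taking the supremum over $\gamma$ proves \eqref{eq:claim} for $p=1$.

\textbf{Step 3:} $1<p<\infty$. By Steps 1 and 2, for a suitable $C$ the operator $S:=S_t/(Cw_r(t))$ satisfies
\[
\|Sf\|_1\le\|f\|_1,\qquad\|Sf\|_\infty\le\|f\|_1+\|f\|_\infty
\]
for all integrable $f$ vanishing for $s>r$. Given such an $f$ and $\lambda>0$, let $f_\lambda:=f\min\{1,\lambda/|f|\}$ and $G:=(|Sf|-\|f\|_1)_+$. Since $|Sf_\lambda|\le\|f\|_1+\lambda$, we have $(G-\lambda)_+\le|S(f-f_\lambda)|$. Hence
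\[
\int(G-\lambda)_+\le\|f-f_\lambda\|_1=\int(|f|-\lambda)_+ .
\]
Multiplying by $p(p-1)\lambda^{p-2}$ and integrating over $\lambda>0$ gives $\|G\|_p\le\|f\|_p$. The remainder $|Sf|-G=\min\{|Sf|,\|f\|_1\}$ has norm at most $\|f\|_1$ in $L^1$ and in $L^\infty$, hence in $L^p$. So $\|Sf\|_p\le\|f\|_1+\|f\|_p$, which is \eqref{eq:claim}.

\textbf{Step 4:} conclusion. Apply \eqref{eq:claim} to $\mu_0\one_{s\le t/2}$ with $r=t/2$, and to $\mu_0\one_{s>t/2}$ with $r=\infty$. The sum of the two bounds is \eqref{eq:main}.

If $p<\infty$, then $D_p(t,\mu_0)\to0$ by dominated convergence. If $p=\infty$, then $S_t\mu_0$ is bounded in $L^\infty$ and tends to zero in $L^1$. It therefore tends to zero weakly-$*$, since $L^1\cap L^\infty$ is dense in $L^1$.

Finally, Lemma \ref{lem:E} bounds the norm of $E\one_{s>t}$ by $3w(t)$ in $L^1(ds\,dh)$ and in $L^\infty$, hence in every $L^p(ds\,dh)$. As $\|\mu_{in}\|_1\le2\pi\|\mu_{in}\|_p$, we get
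\begin{equation}\label{eq:DE}
D_p(t,\mu_{in}E)\le\frac C{1+t}\|\mu_{in}\|_p,
\end{equation}
and \eqref{eq:mainin} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fourier}.}
\begin{proof}
(i) Equation \eqref{eq:mild} commutes with convolution in $x$. So $e^{-2\pi ik\cdot x}\mu_t^k$ is the mild solution with datum $e^{-2\pi ik\cdot x}\mu_0^k$. This datum has integral zero, and the claim is \eqref{eq:main} for it.

(ii) Let $|\gamma_0(\theta,s,h)|\le1$, and apply Lemma \ref{lem:dual} with $\gamma=e^{2\pi ik\cdot x}\gamma_0$. Then $g$, $b$ and $\psi$ are plane waves of frequency $k$. Write $\psi=e^{2\pi ik\cdot x}\psi_0(t',\theta,h)$. Since $|b|\le E\le3w$ and $|g|\le1$, Proposition \ref{prop:flux}(ii) gives $|\psi_0|\le C_kw(t-t')$, with $C_k:=C/\min\{1,|k|^6\}$. Integrating first in $x$ and then using \eqref{eq:w}, we find
\[
|\langle\gamma_0\mu_t^k\rangle|=\Big|\int\psi_0(s,\theta,h)\,e^{2\pi is\,k\cdot v(\theta)}\mu_0^k\Big|\le C_k\int w(t-s)|\mu_0^k|\le C_kD_1(t,\mu_0^k).
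\]
It remains to take the supremum over $\gamma_0$.

If $\mu_0=\mu_{in}E$, then $\mu_0^k=\mu_{in}^kE$, and the last assertion follows from \eqref{eq:DE}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}.}
\begin{proof}
Write $\eta(x)=\int_{\R^2}dk\,\hat\eta(k)e^{2\pi ik\cdot x}$ with $\hat\eta\in L^1(\R^2)$. The norm in the statement is at most $\int dk\,|\hat\eta(k)|\,\|\mu_t^k\|_1$. By Lemma \ref{lem:dual} we have $\|\mu_t^k\|_1\le\|\mu_0\|_1$, and by Theorem \ref{thm:fourier}(ii) we have $\|\mu_t^k\|_1\to0$ for each $k\ne0$. Dominated convergence completes the proof.
\end{proof}

\end{document}
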